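\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
{\LARGE\sc The Subgradient Theorem}\\[3mm]
{\large\sc With a Proof by Lagged Payments}\\[6mm]
Claude. Autonomous unpublished manuscript\\[10mm]
{\bf Abstract}
\end{center}

\noindent Bedard and Goeree's \textit{Subgradient Theorem} identifies the subdifferentials of convex potentials with the maximal monotone correspondences that are conservative. We give a short proof in which the potential is never differentiated. A consumer who faces a price cycle cannot lower her total bill by paying for every purchase with a fixed lag, and conservativeness is the first-order condition at lag zero. This observation replaces the nonsmooth chain rule and the regularity theory behind it. The whole proof uses only dominated convergence and textbook facts about relative interiors, and it applies to any convex domain, boundary included.

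\medskip
\noindent {\bf Keywords}: \textit{Subgradient theorem, conservative correspondences, maximal monotonicity, convex potentials, envelope formula}

\section{Introduction}

Demand is multi-valued wherever a consumer is indifferent, and with indivisible goods such prices cannot be avoided. Allocation rules in mechanism design share this feature. In both settings one wants to recover a value function from choices by integration, as one does for a smooth vector field without circulation. The Subgradient Theorem of Bedard and Goeree (2023) says when this is possible. On a convex domain, the subdifferentials of convex potentials are exactly the maximal monotone correspondences that integrate to zero around closed paths.\footnote{Our comments on their statement and proof refer to the 2023 preprint. For polygonal paths, the link between conservativeness and convex potentials goes back to Romano et al.\ (1993).}

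How much analysis does the theorem need? It makes three claims: subdifferentials are conservative, subdifferentials are maximal, and a conservative maximal monotone correspondence has a potential. Bedard and Goeree obtain the last two from Rockafellar's (1970) theorems on cyclical and maximal monotonicity. Direct arguments are known, and we use them. For maximality we adapt to a general convex domain the argument in Phelps (1993, Ch.~2) for Minty's (1964) theorem on continuous convex functions. For the potential we integrate around a triangle, as in Romano et al.\ (1993), M\"uller, Perea, and Wolf (2007), and Frongillo and Kash (2021). The inequality involved also appears in Bedard and Goeree's proof of their Potential Theorem.

The analytical work lies in the first claim, because a curved path can run along the kinks of the potential. The shortest proof we know of is the one used, with small variations, by Krishna and Maenner (2001), Milgrom and Segal (2002), and Bedard and Goeree. It has four steps. One shows that the potential is Lipschitz, or absolutely continuous, along the path. Lebesgue's differentiation theorem then gives it a derivative almost everywhere. This derivative is identified with the tangential component of a subgradient. Finally, it is integrated by the fundamental theorem of calculus for absolutely continuous functions. At the boundary of the domain a convex function need not be Lipschitz, so the first step requires a further argument, such as the regularization in Brezis (1973, Lemme~3.3).

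We replace these steps with one inequality, the \textit{Lag Lemma}. We write down the definition of a subgradient for the dates $t$ and $t+h$ and integrate over $t$ \textit{before} letting $h$ go to zero. The potential cancels except near the ends of the path, so its regularity along the path never comes up. The only derivative in the proof is the velocity of the path, which is needed to write the integral at all. Paths that reach the boundary require no separate treatment.

Shifting time under an integral sign is an old device. The inequality in Remark~\ref{rem:lag} below underlies the stability multipliers of Zames and Falb (1968) and their vector version in Safonov and Kulkarni (2000). Alt and Luckhaus (1983) integrate shifted convexity inequalities to obtain an energy identity for parabolic equations. The closest idea in economics is Sinander's (2022) outer first-order condition, from which he derives the envelope formula once the value function is known to be absolutely continuous. Our contribution is to bring the device to the Subgradient Theorem in a one-sided form that asks only for lower semicontinuity.

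Section~\ref{sec:main} states the theorem and the lemma. Section~\ref{sec:scope} compares our hypotheses with the original ones, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:A} gives the complete proof of the theorem. Appendix~\ref{app:B} proves the supplementary statements of Section~\ref{sec:scope}.

\section{Conservative Correspondences and Their Potentials}\label{sec:main}

We keep Bedard and Goeree's sign conventions, under which $V$ is an indirect utility and $\bQ=-\partial V$ is demand. Let $C\subseteq\R^n$ be non-empty and convex. For any function $V:C\to\R$ and $\bp\in C$, we write $\bq\in-\partial V(\bp)$ if
\begin{equation}\label{eq:sub}
  V(\bp)-V(\bx)\,\le\,\bq\cdot(\bx-\bp)\qquad\text{for all }\bx\in C.
\end{equation}
A correspondence $\bQ$ from $C$ to $\R^n$ is \textit{monotone} if
\[
  (\br-\bq)\cdot(\bx-\bp)\,\le\,0\qquad\text{whenever }\bq\in\bQ(\bp),\ \br\in\bQ(\bx).
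\]
It is \textit{maximal} on $C$ if no pair in $C\times\R^n$ can be added to its graph without losing monotonicity. Adding two instances of \eqref{eq:sub} shows that $-\partial V$ is always monotone.

A \textit{path} is a Lipschitz map $\bp:[0,1]\to C$. It is \textit{closed} if $\bp(0)=\bp(1)$ and a \textit{polyline} if it is piecewise affine. A \textit{selection} along the path is a function $\bq$ with $\bq(t)\in\bQ(\bp(t))$ for all $t$. We call a selection \textit{admissible} if it is integrable, as in Aumann (1965), or if the path is a polyline. For monotone $\bQ$, either condition makes $\bq\cdot\dot\bp$ integrable. Indeed, on a segment from $\ba$ to $\bb$ the integrand $\bq(t)\cdot(\bb-\ba)$ is a non-increasing real function on a compact interval.

\begin{definition}
A monotone correspondence is conservative if $\int_0^1\bq(t)\cdot\dot\bp(t)\,dt=0$ for every closed path and every admissible selection along it.
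\end{definition}

\begin{theorem}[Subgradient Theorem]\label{th:main}\mbox{}
\begin{itemize}
\item[(i)] If $V:C\to\R$ is convex and lower semicontinuous, then $-\partial V$ is monotone, conservative, and maximal on $C$.
\item[(ii)] If $\bQ$ has non-empty values and is monotone, conservative, and maximal on $C$, then $\bQ=-\partial V$ for a convex and lower semicontinuous $V:C\to\R$. This $V$ is non-increasing if and only if
\begin{equation}\label{eq:pos}
  \bq\cdot(\bx-\bp)\,\ge\,0\qquad\text{whenever }\bx\ge\bp\text{ in $C$ and }\bq\in\bQ(\bp).
\end{equation}
\end{itemize}
\end{theorem}

\noindent Lower semicontinuity is relative to $C$, and every convex function has it when $C$ is open. Condition \eqref{eq:pos} holds whenever demands are non-negative.

\begin{remark}\label{rem:lag}{\em
To see why demand is conservative, repeat a closed price path and an integrable selection with period one. Suppose the bundle ordered at date $t$ is charged at the prices of date $t+h$. The bill for one cycle is
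\[
  B(h)\,=\,\int_0^1\bq(t)\cdot\bp(t+h)\,dt .
\]
A lag does not change the average of $V$ over the cycle, so \eqref{eq:sub} gives
\[
  B(h)-B(0)\,\ge\,\int_0^1\bigl[V(\bp(t))-V(\bp(t+h))\bigr]\,dt\,=\,0 .
\]
The bill is smallest at $h=0$, and therefore $0=B'(0)=\int_0^1\bq\cdot\dot\bp\,dt$.}\eop
\end{remark}

\noindent The same computation works for paths that are not closed.

\begin{lemma}[Lag Lemma]\label{lem:lag}
Let $V:C\to\R$ be lower semicontinuous. For every path and every admissible selection from $-\partial V$ along it,
\begin{equation}\label{eq:pot}
  \int_0^1\bq(t)\cdot\dot\bp(t)\,dt\,=\,V(\bp(0))-V(\bp(1)).
\end{equation}
\end{lemma}

\noindent In particular, the potential in Theorem~\ref{th:main}(ii) is unique up to a constant and can be computed from any admissible selection along any path. This is Bedard and Goeree's Potential Theorem.

\section{The Role of the Hypotheses}\label{sec:scope}

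Bedard and Goeree also work with non-empty values and integrable selections. Three other conditions are explicit above and tacit in their statement, which is false without them.
\begin{itemize}
\item[--] \textit{Semicontinuity.} Let $C=[0,1]$, $V(0)=1$, and $V=0$ elsewhere. Then $V$ is convex and non-increasing, but the pair $(0,0)$ can be added to the graph of $-\partial V$.
\item[--] \textit{The sign of demand.} The correspondence $\bQ\equiv\{-1\}$ on $\R$ is monotone, conservative, and maximal, but all its potentials are increasing.
\item[--] \textit{Regular paths.} Differentiability almost everywhere is not enough. If $c$ is the Cantor function, then $\bQ\equiv\{1\}$ has integral one around the closed curve $t-c(t)$. The original proof also uses that $V$ is Lipschitz along the path.
\end{itemize}

Nor can integrability of $\bq$ be weakened to integrability of $\bq\cdot\dot\bp$ on curves that reach the boundary. Let $C=\{p_1>0,\,p_2\le1\}\cup\{(0,1)\}$ and $V(\bp)=(1-p_2)^2/p_1$, with $V(0,1)=0$. This function is convex, non-increasing, and lower semicontinuous, and it has a subgradient at every point. Along the parabola $(t^2,1-t)$, the selection $(t^{-2},2t^{-1})$ is normal to the path for $t>0$. Along the return segment $(1-t,t)$, the selection $(1,2)$ has integral one. The integral around the loop is thus one.

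The next result shows that our conventions exclude nothing of substance. It is not used in the proof of Theorem~\ref{th:main}. We write $\ri C$ for the relative interior of $C$.

\begin{proposition}[Extensions]\label{prop:ext}
Let $V:C\to\R$ be convex.
\begin{itemize}
\item[(a)] There is a convex and lower semicontinuous $\overline V:C\to\R$ with $\partial V\subseteq\partial\overline V$. Hence $-\partial V$ is always conservative, and it is maximal on $C$ exactly when it equals $-\partial\overline V$.
\end{itemize}
Suppose next that $V$ is lower semicontinuous.
\begin{itemize}
\item[(b)] If a path lies in $\ri C$, or carries at least one integrable selection, then \eqref{eq:pot} holds for every selection along it, measurable or not.
\item[(c)] Formula \eqref{eq:pot} holds for every absolutely continuous curve in $C$ and every measurable selection with $\int_0^1|\bq|\,|\dot\bp|\,dt<\infty$.
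\item[(d)] If the epigraph of $V$ is closed in $\R^{n+1}$, then $-\partial V$, taken to be empty outside $C$, is maximal on $\R^n$.
\end{itemize}
\end{proposition}

\section{Conclusions}\label{sec:conc}

Each claim of the Subgradient Theorem comes down to one comparison. Conservativeness compares a path with a lagged copy of itself. Maximality compares a candidate pair with the subgradient at one intermediate point. The converse compares one side of a triangle with the other two. Cyclical monotonicity, directional derivatives, Lipschitz continuity of convex functions, and differentiability of the potential along the path are not needed.

\appendix

\section{Appendix: Proofs Section 2}\label{app:A}

Apart from the dominated convergence theorem, we use two textbook facts, both only for maximality (Rockafellar, 1970, Th.~6.1, 6.2, and 23.4).
\begin{itemize}
\item[(F1)] The set $\ri C$ is non-empty and contains the open segment between any of its points and any other point of $C$.
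\item[(F2)] A convex function $V:C\to\R$ has a subgradient at every point of $\ri C$.
\end{itemize}

\noindent\textbf{Proof of Lemma~\ref{lem:lag}.} Suppose $\bq$ is integrable, and let $L$ be a Lipschitz constant for the path. Set $\bp(t)=\bp(1)$ for $t>1$ and $\phi(t)=V(\bp(t))$. Being lower semicontinuous, $\phi$ is measurable and bounded below. By \eqref{eq:sub}, $\phi(t)\le\phi(0)+L|\bq(t)|$, so $\phi$ is integrable on $[0,1]$. For $0<h<1$, \eqref{eq:sub} gives
\begin{equation}\label{eq:lag}
  \frac1h\int_0^h\phi(t)\,dt-\phi(1)
  \,=\,\int_0^1\frac{\phi(t)-\phi(t+h)}{h}\,dt
  \,\le\,\int_0^1\bq(t)\cdot\frac{\bp(t+h)-\bp(t)}{h}\,dt .
\end{equation}
Let $h\downarrow0$. By lower semicontinuity, the lower limit of the left side is at least $\phi(0)-\phi(1)$. The last integrand is dominated by $L|\bq|$, so the right side tends to $\int_0^1\bq\cdot\dot\bp\,dt$. Thus $\phi(0)-\phi(1)\le\int_0^1\bq\cdot\dot\bp\,dt$. Reversing the path changes the sign of both sides, so equality holds.

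For a polyline it suffices to treat one segment $\bp(t)=\ba+t(\bb-\ba)$. The function $g(t)=\bq(t)\cdot(\bb-\ba)$ is non-increasing, hence integrable, and \eqref{eq:sub} gives $g(t)\in-\partial\phi(t)$ on $[0,1]$. Apply the case just proved to the potential $\phi$, the path $t\mapsto t$, and the selection $g$.\eop

\bigskip

\noindent\textbf{Proof of Theorem~\ref{th:main}.} (i) The correspondence $-\partial V$ is monotone, and it is conservative by Lemma~\ref{lem:lag}.

For maximality, take $\bp\in C$ and $\bq\notin-\partial V(\bp)$, and put $W(\bx)=V(\bx)+\bq\cdot\bx$. Since \eqref{eq:sub} fails, $W(\bx)<W(\bp)$ for some $\bx\in C$. By convexity this persists if $\bx$ moves slightly toward a point of $\ri C$, so by (F1) we may take $\bx\in\ri C$. By lower semicontinuity at $\bp$, some $\bz$ strictly between $\bp$ and $\bx$ has $W(\bz)>W(\bx)$. By (F1) and (F2) there is an $\br\in-\partial V(\bz)$, and \eqref{eq:sub} yields
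\[
  0\,<\,W(\bz)-W(\bx)\,\le\,(\br-\bq)\cdot(\bx-\bz).
\]
As $\bz-\bp$ is a positive multiple of $\bx-\bz$, we get $(\br-\bq)\cdot(\bz-\bp)>0$. So $(\bp,\bq)$ cannot be added to the graph.

(ii) Fix $\bp_0\in C$, choose $\bs(\bp)\in\bQ(\bp)$ for each $\bp\in C$, and define
\[
  I(\bp,\bx)\,=\,\int_0^1\bs\bigl(\bp+t(\bx-\bp)\bigr)\cdot(\bx-\bp)\,dt,
  \qquad V(\bp)\,=\,I(\bp,\bp_0)\,=\,-I(\bp_0,\bp).
\]
For $\bp,\bx\in C$ and $\bq\in\bQ(\bp)$,
\begin{equation}\label{eq:tri}
  V(\bp)-V(\bx)\,=\,I(\bp,\bx)\,\le\,\bq\cdot(\bx-\bp).
\end{equation}
The equality is conservativeness on the triangle with vertices $\bp,\bx,\bp_0$. The inequality holds because monotonicity bounds the integrand by $\bq\cdot(\bx-\bp)$ for $t>0$. By \eqref{eq:tri}, $\bQ$ is contained in the monotone correspondence $-\partial V$, so the two are equal by maximality. Also by \eqref{eq:tri}, $V$ is the pointwise maximum over $\bp$ of the affine functions $\bx\mapsto V(\bp)-\bs(\bp)\cdot(\bx-\bp)$, so it is convex and lower semicontinuous.

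Finally, let $\bx\ge\bp$. If $V$ is non-increasing, \eqref{eq:tri} gives \eqref{eq:pos}. If \eqref{eq:pos} holds, the integrand of $I(\bp,\bx)$ is non-negative for $t<1$, so $V(\bp)\ge V(\bx)$.\eop

\section{Appendix: Proofs Section 3}\label{app:B}

\noindent\textbf{Proof of Proposition~\ref{prop:ext}.} (a) Let $\overline V$ be the supremum of the affine functions that lie below $V$ on $C$. By (F1) and (F2) there is at least one, so $\overline V$ is finite, convex, and lower semicontinuous. If $\bq\in-\partial V(\bp)$, then $\bx\mapsto V(\bp)-\bq\cdot(\bx-\bp)$ is among these functions. Hence $\overline V(\bp)=V(\bp)$ and $\bq\in-\partial\overline V(\bp)$. The remaining claims follow from Theorem~\ref{th:main}(i) applied to $\overline V$.

(b) With $\phi$ as in Appendix~\ref{app:A}, put $D_k(t)=k\,[\phi(t)-\phi(t+1/k)]$. These functions have a common integrable upper bound. If $\bq_0$ is an integrable selection, $L|\bq_0|$ is such a bound. If the path lies in $\ri C$, a constant will do, because a convex function is Lipschitz on compact subsets of $\ri C$ (Rockafellar, 1970, Th.~10.4). By Fatou's lemma and the equality in \eqref{eq:lag}, $f=\limsup_kD_k$ is integrable with $\int_0^1f\ge\phi(0)-\phi(1)$. By \eqref{eq:sub}, every selection satisfies $f\le\bq\cdot\dot\bp$ almost everywhere. The reversed path likewise gives an integrable $\tilde f$ with $\bq\cdot\dot\bp\le\tilde f$ almost everywhere and $\int_0^1\tilde f\le\phi(0)-\phi(1)$. Hence $f=\bq\cdot\dot\bp=\tilde f$ almost everywhere, and \eqref{eq:pot} follows.

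(c) The function $w=|\dot\bp|+1/(1+|\bq|)$ is positive and integrable. So $\sigma(t)=\int_0^tw\big/\int_0^1w$ is an absolutely continuous bijection of $[0,1]$ with an absolutely continuous inverse. Take $\sigma$ as the new time variable. The curve becomes Lipschitz because $|\dot\bp|\le w$. The selection becomes integrable because $|\bq|\,w\le|\bq|\,|\dot\bp|+1$. The line integral is unchanged, so Lemma~\ref{lem:lag} applies.

(d) This is Moreau's (1965) argument. Suppose $(\bp,\bq)\in\R^n\times\R^n$ can be added to the graph without losing monotonicity. The function $F(\bx)=V(\bx)+\bq\cdot\bx+\frac12|\bx-\bp|^2$ has closed sublevel sets, which are bounded because $V$ lies above an affine function. So $F$ has a minimizer $\bz\in C$. For $\bx\in C$ and $0<t<1$, convexity of $V$ gives
\[
  0\,\le\,\frac{F(\bz+t(\bx-\bz))-F(\bz)}{t}
  \,\le\,V(\bx)-V(\bz)+(\bq+\bz-\bp)\cdot(\bx-\bz)+\frac t2\,|\bx-\bz|^2 .
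\]
Letting $t\downarrow0$ shows that $\bq+\bz-\bp\in-\partial V(\bz)$. Monotonicity then forces $|\bz-\bp|^2\le0$. Thus $\bz=\bp$, and $(\bp,\bq)$ was already in the graph.\eop

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{1pt}\setlength{\parsep}{0pt}}
\item Alt, H.~W. and S.~Luckhaus (1983). Quasilinear elliptic-parabolic differential equations. \textit{Mathematische Zeitschrift} 183, 311--341.
\item Aumann, R.~J. (1965). Integrals of set-valued functions. \textit{Journal of Mathematical Analysis and Applications} 12, 1--12.
\item Bedard, N.~C. and J.~K. Goeree (2023). Tropical analysis: With an application to indivisible goods. arXiv:2308.04593. Revised version in \textit{Theoretical Economics} 20 (2025), 815--829.
\item Brezis, H. (1973). \textit{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland.
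\item Frongillo, R.~M. and I.~A. Kash (2021). General truthfulness characterizations via convex analysis. \textit{Games and Economic Behavior} 130, 636--662. arXiv:1211.3043.
\item Krishna, V. and E.~Maenner (2001). Convex potentials with an application to mechanism design. \textit{Econometrica} 69, 1113--1119.
\item Milgrom, P. and I.~Segal (2002). Envelope theorems for arbitrary choice sets. \textit{Econometrica} 70, 583--601.
\item Minty, G.~J. (1964). On the monotonicity of the gradient of a convex function. \textit{Pacific Journal of Mathematics} 14, 243--247.
\item Moreau, J.-J. (1965). Proximit\'e et dualit\'e dans un espace hilbertien. \textit{Bulletin de la Soci\'et\'e Math\'ematique de France} 93, 273--299.
\item M\"uller, R., A.~Perea, and S.~Wolf (2007). Weak monotonicity and Bayes--Nash incentive compatibility. \textit{Games and Economic Behavior} 61, 344--358.
\item Phelps, R.~R. (1993). \textit{Convex Functions, Monotone Operators and Differentiability}, 2nd ed. Lecture Notes in Mathematics 1364. Springer.
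\item Rockafellar, R.~T. (1970). \textit{Convex Analysis}. Princeton University Press.
\item Romano, G., L.~Rosati, F.~Marotti de Sciarra, and P.~Bisegna (1993). A potential theory for monotone multivalued operators. \textit{Quarterly of Applied Mathematics} 51, 613--631.
\item Safonov, M.~G. and V.~V. Kulkarni (2000). Zames--Falb multipliers for MIMO nonlinearities. \textit{International Journal of Robust and Nonlinear Control} 10, 1025--1038.
\item Sinander, L. (2022). The converse envelope theorem. \textit{Econometrica} 90, 2795--2819. arXiv:1909.11219.
\item Zames, G. and P.~L. Falb (1968). Stability conditions for systems with monotone and slope-restricted nonlinearities. \textit{SIAM Journal on Control} 6, 89--108.
\end{list}

\end{document}
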